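\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\PP}{\mathbb P}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\QGr}{QGr}\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\id}{id}
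\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cEnd}{\mathcal E\mathit{nd}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemmas}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{step}{Step}

\title{Two short proofs in the theory of non-commutative $\PP^1$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short proofs of the two main theorems of Van den Bergh on
non-commutative $\PP^1$-bundles: the non-commutative symmetric algebra of a
rank two sheaf-bimodule over a smooth base is noetherian, and all formal
non-commutative deformations of a Hirzebruch surface come from such algebras.
The proofs are independent of each other. Neither uses point modules or the
cohomology of non-commutative $\PP^1$-bundles.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In this note we reprove both main results of \cite{VdB}, in their original
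generality, by more elementary means.

We start with the objects involved. Let $X,Y$ be smooth schemes of finite type
over a field. An $X$-$Y$ \emph{sheaf-bimodule} is a coherent sheaf $\cE$ on
$X\times Y$ with support finite over each factor. It is \emph{locally free of
rank two} if both of its direct images are. In that case it belongs to a chain
$(\cE^{*n})_{n\in\ZZ}$ of such bimodules, with $\cE^{*0}=\cE$, in which
$-\otimes\cE^{*(n+1)}$ is right adjoint to $-\otimes\cE^{*n}$. Write $X_n=X$
for even $n$ and $X_n=Y$ for odd $n$. The \emph{non-commutative symmetric
algebra} $\bS(\cE)$ is the sheaf-$\ZZ$-algebra on $(X_n)_n$ with generators
$\cE^{*n}$ in degree $(n,n+1)$ and with relations the images of the units
\[
\cO_{X_n}\to\cE^{*n}\otimes\cE^{*(n+1)}.
\]
Its right modules form a category $\Gr(\bS(\cE))$. Killing the direct limits of
right bounded modules, as in \cite{AZ}, gives the \emph{non-commutative
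$\PP^1$-bundle} $\QGr(\bS(\cE))$. The noetherian objects in the latter form
$\qgr(\bS(\cE))$.

The first result is \cite[Theorem 1.2]{VdB}.
\begin{theorem}\label{thmA}
Let $X,Y$ be smooth and let $\cE$ be an $X$-$Y$ sheaf-bimodule which is locally
free of rank two. Then $\Gr(\bS(\cE))$ is a locally noetherian Grothendieck
category.
\end{theorem}
As in \cite{ATV,VdB} we divide by a normal ideal and run a Hilbert basis
argument. In \cite{VdB} the ideal is reached by representing the point functor,
proving ampleness for the universal point algebra, determining the ranks of the
$\bS(\cE)_{mn}$ and computing direct images from the top-dimensional part of the
point scheme. None of this is needed here. The generators of the ideal can be
written down at once: they come from the centre of $\cEnd(\cE)$. Their
normality is the Cayley--Hamilton theorem for $2\times2$ matrices, and in
positive degrees the quotient is a twist of an ordinary symmetric algebra.

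The second result is \cite[Theorem 1.3]{VdB}. The notion of deformation is
recalled in \S\ref{secdef}.
\begin{theorem}\label{thmB}
Let $R$ be a complete noetherian local commutative ring with residue field $k$,
let $Z$ be a Hirzebruch surface over $k$ and let $\cD$ be an $R$-deformation of
$\coh(Z)$. Then there is a sheaf-bimodule $\cE$ on $\PP^1_R$, locally free of
rank two, such that $\Gr(\bS(\cE))$ is locally noetherian and
$\cD\cong\qgr(\bS(\cE))$.
\end{theorem}
We obtain $\cE$ as in \cite{VdB}, by lifting line bundles. The simplification
lies in the comparison of the two categories. The original argument first shows
that $\qgr(\bS(\cE))$ is itself a deformation, using the theory behind
Theorem~\ref{thmA} over $R$, Nyman's finiteness and vanishing theorems
\cite{Ny1,Ny2} and a Grothendieck existence theorem. It then compares
coordinate algebras and applies the Artin--Zhang theorem. We write down an exact
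functor $\cD\to\qgr(\bS(\cE))$ and observe that it is bijective on subobjects.
No $\Hom$- or $\Ext$-group in the target has to be computed. Beyond standard
commutative algebraic geometry we use only general facts on deformations from
\cite{VdBdef}, all of which enter the original proof as well.

\medskip

Two later papers contain ideas close to our proof of Theorem~\ref{thmA}. Chan
and Nyman \cite[\S\S4--5]{CN} avoid point schemes for bimodules over fields of
characteristic $\neq2$. They construct normal elements case by case, and for a
simple bimodule their elements span our $\cT_n$. Rains \cite[\S2]{Ra} gives a
Morita equivalent construction of non-commutative ruled surfaces from line
bundles on a common double cover of the two bases. The adjugate involution
appears there, as does a form of Lemma~\ref{square} for line bundles. In higher
dimension the sheaf on the cover need not be invertible, and this is why
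symmetric powers occur below. The linear algebra in Lemma~\ref{square} is also
close to the computation of the equation of the point scheme in \cite{VdB}.

\section{Notations and conventions}
Schemes are separated and of finite type over the base, which is a field except
in \S\ref{secB}, where it is $R$. Sheaves and subsheaves are quasi-coherent. We
write $(-)^\vee$, $S^n$ and $S$ for the ordinary dual, symmetric power and
symmetric algebra, $\Delta$ for a diagonal, and $\pi:\Gr\to\QGr$ for the
quotient functor. Juxtaposition denotes the image of a multiplication map.

\section{Sheaf-bimodules}
\subsection{Generalities}\label{secgen}
We spell out the definitions of \cite{VdB}. They make sense over any noetherian
base.

A sheaf-bimodule can be presented as $\cE={}_u\cU_v:=(u,v)_*\cU$, with
$u:W\to X$ and $v:W\to Y$ finite and $\cU$ coherent on $W$. It acts on sheaves by
$\cF\otimes\cE=v_*(u^*\cF\otimes_W\cU)$. Its tensor product with a bimodule
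presented by $\cU'$ on $W'$ is presented by $\cU\boxtimes\cU'$ on
$W\times_YW'$.

Suppose that $V=v_*\cU$ is locally free. Transposing the action of $v_*\cO_W$
gives a sheaf $\cU^*$ on $W$ with $v_*\cU^*=V^\vee$, and the right dual of $\cE$
is $\cE^*={}_v(\cU^*)_u$. The left dual is formed in the same way from $u$. The
sheaf $\cU\boxtimes\cU^*$ on $W\times_YW$ corresponds to
$V\otimes V^\vee=\cEnd_Y(V)$, with the two copies of $\cO_W$ acting by
composition on either side. So its sections killed by the ideal of the diagonal
form $\Delta_*\cEnd_W(\cU)$. In particular there is a map
$\cO_\Delta\to\cU\boxtimes\cU^*$, $1\mapsto\id$, which is injective if $\cU$ is
faithful. The unit of the adjunction is the resulting composition
\begin{equation}\label{unit}
\cO_X\to{}_u(\cO_W)_u\to\cE\otimes\cE^*,
\end{equation}
and the counit is evaluation.

Let $\cA$ be a sheaf-$\ZZ$-algebra given by coherent generators $\cE_n$ in degree
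$(n,n+1)$ and by quadratic relations. A module is a sequence of sheaves $M_n$
with maps $M_n\otimes\cE_n\to M_{n+1}$ under which the relations act as zero.
Kernels and colimits are computed degreewise, and the modules
\[
P=\cF\otimes e_m\cA:=(\cF\otimes\cA_{mn})_n,\qquad \cF\in\coh(X_m),
\]
satisfy $\Hom(P,M)=\Hom(\cF,M_m)$. So $\Gr(\cA)$ is a Grothendieck category
generated by these $P$. The $P_n$ are coherent and vanish for $n<m$. Hence a
submodule $N\subset P$ is finitely generated if and only if
\begin{equation}\tag{F}
N_{n+1}=N_n\cE_n\quad\text{for }n\gg0.
\end{equation}
To prove that $\Gr(\cA)$ is locally noetherian it therefore suffices to verify
(F) for all such $N$.

\subsection{Bimodules of rank two}
Let $X,Y$ be smooth and let $\cE={}_u\cU_v$ be locally free of rank two, with
$\cU$ a faithful $\cO_W$-module.

We recall why $\cE^*$ is again locally free of rank two. As $\cU$ is flat over
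$X$ and $Y$, the maps $u,v$ preserve the dimensions of local rings. The sheaf
$\cU^*$ is flat over $Y$, so it is maximal Cohen--Macaulay, and hence $u_*\cU^*$
is locally free on the regular scheme $X$. Its rank is two because $\cU$ and
$\cU^*$ have the same length at each generic point of $W$. The same applies to
the left dual.

\begin{lemmas}\label{square}
There are a line bundle $\cL$ on $W$ and an involution $s$ of $W$ over $Y$ such
that $\cU^*\cong s_*(\cU\otimes_W\cL)$, and hence
$\cE^*\cong{}_v(\cU\otimes_W\cL)_{us}$. In this presentation, the sub-bimodule
${}_u(\cO_W)_u$ of $\cE\otimes\cE^*$ corresponds to the kernel of the natural
surjection
\[
\cU\boxtimes(\cU\otimes_W\cL)\to\Delta_*(S^2\cU\otimes_W\cL)
\]
of sheaves on $W\times_YW$.
\end{lemmas}
\begin{proof}
Put $V=v_*\cU$ and $B=v_*\cO_W\subset\cEnd_Y(V)$. The adjugate
$\bar b=\tr(b)-b$ is an anti-involution of $\cEnd_Y(V)$ which preserves the
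commutative subalgebra $B$. This defines $s$. Since
$a\wedge bc=\bar ba\wedge c$, the isomorphism
$V\otimes(\Lambda^2V)^{-1}\cong V^\vee$ carries the action of $\bar b$ to the
transpose of $b$. This proves the first claim, with $\cL=v^*(\Lambda^2V)^{-1}$.

The second claim is local on $Y$, so let $e,f$ be a basis of $V$ and trivialize
$\Lambda^2V$ by $e\wedge f$. Then $b\in B\subset V\otimes V^\vee$ corresponds to
$bf\otimes e-be\otimes f\in V\otimes V$. On the other hand the kernel of
$V\otimes V\to S^2_BV$ is spanned by the elements $ba\otimes c-bc\otimes a$ with
$b\in B$ and $a,c\in V$. This expression is $\cO_Y$-bilinear and alternating in
$(a,c)$, so it is enough to take $(a,c)=(f,e)$.
\end{proof}

From now on we let $W$ be the relative spectrum of the centre of
$\cEnd_{X\times Y}(\cE)$, and $\cU$ the sheaf $\cE$ viewed on $W$. We call this
the \emph{canonical presentation}. Transposition reverses the endomorphism
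algebra and so preserves its centre. Hence the same $W$ gives the canonical
presentation of every $\cE^{*n}$.

\begin{lemmas}\label{cover}
For the canonical presentation, $u_*\cO_W/\cO_X$ is locally free of rank at most
one. Above the components of $X$ where the rank is one we have
$\cEnd_W(\cU)=\cO_W$. The same holds for $v$.
\end{lemmas}
\begin{proof}
Let $A$ be a local ring of $X$. It is factorial; let $K$ be its fraction field.
Over $A$ the algebra $\cEnd_{X\times Y}(\cE)=\cEnd_W(\cU)$ becomes the
centralizer of a commutative $A$-subalgebra $C\subset M_2(A)$. If $C=A$, this
centralizer has centre $A$.

Otherwise take a non-scalar matrix in $C$, subtract a scalar to make its upper
left entry zero, and divide by the greatest common divisor of the entries. The
resulting matrix $z$ has centralizer $K\oplus Kz$ in $M_2(K)$, and therefore
$A\oplus Az$ in $M_2(A)$. This algebra is commutative and contains $C$. So it is
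the centralizer of $C$, and it is its own centre.
\end{proof}

\section{The noetherian property}\label{secA}
We prove Theorem~\ref{thmA}. Put $\cA=\bS(\cE)$ and $\cE_n=\cE^{*n}$. For the
canonical presentation of $\cE_n$, \eqref{unit} gives inclusions
\[
\cO_{X_n}\subset\cB_n\subset\cE_n\otimes\cE_{n+1},
\]
where $\cB_n$ is the direct image of $\cO_W$ on $X_n$. Put
$\cT_n=\cB_n/\cO_{X_n}\subset\cA_{n,n+2}$. By Lemma~\ref{cover} this is an
ordinary vector bundle of rank at most one on $X_n=X_{n+2}$.

\begin{step}
\emph{We have $\cT_n\cE_{n+2}=\cE_n\cT_{n+1}$ in $\cA_{n,n+3}$.}

We may take $n=0$. Let $\cU_0,\cU_1,\cU_2$ be the sheaves on $W$ which present
$\cE_0,\cE_1,\cE_2$. The first two are dual to each other over $Y$ and the last
two over $X$. This description is symmetric under reversal of the order, so it
suffices to prove
\begin{equation}\label{incl}
\cB_0\otimes\cE_2\subset\cO_X\otimes\cE_2+\cE_0\otimes\cB_1
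\end{equation}
inside $\cE_0\otimes\cE_1\otimes\cE_2$. The triple product comes from
$\cU_0\boxtimes\cU_1\boxtimes\cU_2$ on $W\times_YW\times_XW$. The bimodules
$\cB_0\otimes\cE_2$ and $\cE_0\otimes\cB_1$ come from its subsheaves
$\cO_\Delta\boxtimes\cU_2$ and $\cU_0\boxtimes\cO_\Delta$.

We work above a small affine open $\Spec A\subset X_0$, with preimage
$\Spec B\subset W$. The sections of $\cO_\Delta\boxtimes\cU_2$ form
$B\otimes_AU$, where $U=\Gamma(\Spec B,\cU_2)$. The first two copies of $\cO_W$
act on the factor $B$ and the third acts on $U$. If $B=A$ there is nothing to
prove. Otherwise $B=A\oplus Az$, with $z^2=az+b$ and $a,b\in A$. For $e\in U$ put
\[
\xi=z\otimes e+1\otimes(z-a)e.
\]
Then
\[
(z\otimes1-1\otimes z)\,\xi=(z^2-az-b)\otimes e=0.
\]
Thus $\xi$ is killed by the ideal of the small diagonal, and in particular by
the ideal of the diagonal in the last two factors. As $\cU_0$ is flat over $Y$,
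it follows from \S\ref{secgen} that $\xi$ lies in
$\cU_0\boxtimes\Delta_*\cEnd_W(\cU_1)$. The support of $\xi$ consists of points
$(w,w,w)$ with $w\in\Spec B$, and there $\cEnd_W(\cU_1)=\cO_W$ by
Lemma~\ref{cover}. So $\xi$ lies in $\cE_0\otimes\cB_1$. Since
$z\otimes e\in\xi+1\otimes U$, we obtain \eqref{incl}.
\end{step}

Now fix $P=\cF\otimes e_m\cA$ with $\cF$ coherent. After renumbering we may assume
$m=0$. By Step 1 the sheaves $P_n\cT_n\subset P_{n+2}$ form a submodule $P\cT$.

\begin{step}
\emph{Every submodule of $P/P\cT$ satisfies {\upshape(F)}.}

Repeated use of Lemma~\ref{square} gives finite maps $u_n:W\to X_n$ and line
bundles $\cL_n$ on $W$, for $n\ge0$, with
\[
\cE_n={}_{u_n}(\cV_n)_{u_{n+1}},\qquad\cV_n=\cU\otimes_W\cL_n.
\]
These presentations differ from the canonical ones by automorphisms of $W$, so
the lemma describes $\cB_n$ in terms of them.

For $n\ge1$ the bimodule $\cE_0\otimes\dots\otimes\cE_{n-1}$ comes from
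$\cV_0\boxtimes\dots\boxtimes\cV_{n-1}$ on
$W\times_{X_1}\dots\times_{X_{n-1}}W$. By Lemma~\ref{square}, dividing by $\cB_i$
amounts to restricting to the diagonal in the factors $i,i+1$ and symmetrizing
the corresponding two copies of $\cU$. Dividing by all $\cB_i$ thus leaves a
twist of $S^n\cU$ on the small diagonal. Hence
\[
(P/P\cT)_n=u_{n*}\cM_n,\qquad
\cM_n=u_0^*\cF\otimes_WS^n\cU\otimes_W\cL_0\otimes_W\dots\otimes_W\cL_{n-1},
\]
and $\cE_n$ acts through the usual multiplication
$\cM_n\otimes_W\cV_n\to\cM_{n+1}$.

Let $N\subset P/P\cT$ be a submodule and let $\cN_n\subset\cM_n$ be the
$\cO_W$-submodule generated by $N_n$. Then
\begin{equation}\label{sandwich}
u_{n+1*}(\cN_n\cV_n)=N_n\cE_n\subset N_{n+1}\subset u_{n+1*}\cN_{n+1}.
\end{equation}
So, once the line bundles are removed, the $\cN_n$ form a graded submodule of
$u_0^*\cF\otimes_WS\cU$ over the commutative noetherian algebra $S\cU$. Therefore
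$\cN_n\cV_n=\cN_{n+1}$ for $n\gg0$, and then \eqref{sandwich} consists of
equalities.
\end{step}

\begin{step}
\emph{Every submodule of $P$ satisfies {\upshape(F)}.}

This is the usual Hilbert basis argument (compare \cite[\S8]{ATV}). If the claim
fails, Zorn's lemma gives a submodule $N$ which is maximal among those that are
not finitely generated. Let $N'_n\subset P_n$ be the largest subsheaf with
$N'_n\cT_n\subset N_{n+2}$. Then $N'$ contains $N$, and it is a submodule by
Step 1. Since $\cT_n$ is a vector bundle of rank at most one, every subsheaf of
$P_n\otimes\cT_n$ has the form $K\otimes\cT_n$ with $K\subset P_n$. Hence
$N_{n+2}\cap P_n\cT_n=N'_n\cT_n$. Applying Step 2 to the image of $N$ we find
\[
N_{n+2}=N_{n+1}\cE_{n+1}+N'_n\cT_n\quad\text{for }n\gg0.
\]
If $N'=N$, the last term lies in $N_n\cE_n\cE_{n+1}\subset N_{n+1}\cE_{n+1}$. If
$N'\ne N$, then $N'$ satisfies (F), and for $n\gg0$ Step 1 gives
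\[
N'_n\cT_n=N'_{n-1}\cE_{n-1}\cT_n=N'_{n-1}\cT_{n-1}\cE_{n+1}
\subset N_{n+1}\cE_{n+1}.
\]
In both cases $N$ satisfies (F). This contradiction proves
Theorem~\ref{thmA}.\qed
\end{step}

\section{Deformations of Hirzebruch surfaces}\label{secB}
In this section $(R,\fm,k)$, $Z$ and $\cD$ are as in Theorem~\ref{thmB}. We put
$X=\PP^1_R$ and we call $M_k=M/\fm M$ the \emph{reduction} of $M$. Of the
preceding material we need only \S\ref{secgen}.

\subsection{Deformations of abelian categories}\label{secdef}
An \emph{$R$-deformation} of $\coh(Z)$ is a noetherian $R$-linear abelian category
$\cD$ whose subcategory of objects killed by $\fm$ is identified with $\coh(Z)$,
subject to two conditions \cite{VdBdef}. First, $M\mapsto(M/\fm^nM)_n$ is an
equivalence from $\cD$ to the category of $\fm$-adic inverse systems in $\cD$.
Second, for each $n$ the objects killed by $\fm^n$ form a flat $R/\fm^n$-linear
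abelian category in the sense of \cite{LV}.

An object $M$ is \emph{flat} if $M\otimes_R-$ is exact. A sequence $(L_r)_r$ in
an abelian category is \emph{strongly ample} if every object $M$ is a quotient of
a finite sum of terms $L_r$ whose indices exceed any given bound, and if for each
$p>0$ we have $\Ext^p(L_r,M)=0$ for $r\gg0$. The definition of a deformation will
be used only through the following general results
\cite[Lemma 2.2.13, \S5, Theorem 4.2]{VdBdef}.
\begin{itemize}
\item[(D1)] If $M_k=0$ then $M=0$.
\item[(D2)] A coherent sheaf $F$ on $Z$ with $\Ext^1(F,F)=\Ext^2(F,F)=0$ is the
reduction of a flat object.
\item[(D3)] If $M,N$ are flat and $\Ext^1_Z(M_k,N_k)=0$, then $\Hom(M,N)$ is
$R$-flat with reduction $\Hom_Z(M_k,N_k)$.
\item[(D4)] A sequence of flat objects whose reduction is strongly ample in
$\coh(Z)$ is strongly ample in $\cD$. If such a sequence exists, all $\Hom$-modules
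in $\cD$ are finitely generated over $R$.
\end{itemize}

\subsection{Bimodules which lift vector bundles}\label{seclift}
The closed points of a proper $R$-scheme lie in its special fibre. So on such a
scheme Nakayama's lemma takes the following form.
\begin{itemize}
\item[(N)] A map of coherent sheaves is surjective if its reduction is. It is an
isomorphism if its reduction is one and its target is $R$-flat. An $R$-flat
coherent sheaf with locally free reduction is locally free.
\end{itemize}
By a \emph{lift} of a vector bundle $F$ on $X_k$ we mean an $R$-flat coherent
sheaf on $X\times_RX$ with reduction $\Delta_*F$. Its support is finite over
either factor, since the locus in $X$ where the fibres have positive dimension is
closed and misses $X_k$. By (N) a lift is then a sheaf-bimodule which is locally
free of the same rank as $F$. The formulas in \S\ref{secgen} show that tensor
products and (left or right) duals of lifts are lifts of the tensor products and
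duals. A lift of a line bundle is invertible, because its unit and counit are
isomorphisms by (N).

\subsection{Construction of the algebra}
Write $t:Z=\PP(V)\to X_k$ with $V=\cO\oplus\cO(h)$, $h\ge0$. Let
$\cO_Z(i,n)=t^*\cO(i)\otimes\cO_{Z/X_k}(n)$, so that $Rt_*\cO_Z(i,n)=(S^nV)(i)$ for
$n\ge0$. In particular $\cO_Z(i,n)$ has no higher cohomology for $i,n\ge0$. By
(D2) every $\cO_Z(i,n)$ is the reduction of a flat object $O(i,n)$.

\begin{lemmas}\label{ample}
Every $M\in\cD$ is a quotient of a finite sum of objects $O(i,n)$. Moreover
$\Ext^1(O(-j,-n),M)=0$ as soon as $j$ and $n$ are both large enough.
\end{lemmas}
\begin{proof}
The bundles $\cO_Z(1,0)$ and $\cO_Z(0,1)$ embed $Z$ in a product of two
projective spaces. By Serre's theorems on this product and (D4), the sequence
$O(-j_r,-n_r)$ is strongly ample whenever $j_r,n_r\to\infty$. This gives the first
claim. It also gives the second, since otherwise there would be such a sequence
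along which $\Ext^1(-,M)$ never vanishes.
\end{proof}

By (D3) and (D4), $\Hom(O(i,n),O(i',n'))$ is a finite free $R$-module with reduction
$H^0(\cO_Z(i'-i,n'-n))$ whenever $i\le i'$ and $n\le n'$. In the next steps the
choice of coordinates, the bimodules $\cH_{mn}$ and the final twist follow
\cite{VdB}.

\setcounter{step}{0}
\begin{step}
\emph{The coordinates $x,y$ of $X_k$ lift to maps $x,y:O(i,n)\to O(i+1,n)$ with
$xy=yx$.}

Fix $n$ and put $H_i=\Hom(O(i,n),O(i+1,n))$. Composition maps
$H_{i+1}\otimes_RH_i$ onto a free module of rank three, so its kernel is generated
by a lift $r_i$ of $x\otimes y-y\otimes x$. Given lifts of $x,y$ in one of
$H_i,H_{i+1}$, there are unique lifts in the other with
$r_i=x\otimes y-y\otimes x$. Choose lifts in $H_0$ and proceed in both directions.
\end{step}

For $M\in\cD$ we now let $G_nM$ be the sheaf on $X$ associated to the graded
$R[x,y]$-module
\[
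\textstyle\bigoplus_j\Hom(O(-j,-n),M).
\]
The functor $G_n$ is left exact, and $G_nM=t_*(M(0,n))$ for $M\in\coh(Z)$. Each
$\phi:O(i,-n)\to M$ gives a map $\tilde\phi:\cO_X(i)\to G_nM$. These maps generate
$G_nM$, subject only to $R$-linearity in $\phi$ and to the relations
$\widetilde{\phi x}=\tilde\phi x$, $\widetilde{\phi y}=\tilde\phi y$. Indeed, the
graded module itself has such a presentation.

\begin{step}
\emph{For $m\le n$ there is a lift $\cH_{mn}$ of $S^{n-m}V$ with isomorphisms}
\begin{equation}\label{kernel}
G_nO(i,-m)\cong\cO_X(i)\otimes\cH_{mn}\qquad(i\in\ZZ)
\end{equation}
\emph{which commute with $x,y$ and reduce to the identity of $(S^{n-m}V)(i)$.}

In degrees $j\ge-i$ the graded module defining $G_nO(i,-m)$ is degreewise finite
free over $R$, with reduction $\bigoplus_jH^0((S^{n-m}V)(i+j))$. So it is generated
in its lowest degree. Thus $G_nO(i,-m)$ is coherent and $R$-flat with reduction
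$(S^{n-m}V)(i)$.

Next, the maps $x,y$ between the objects $O(i,-m)$ make $\bigoplus_iG_nO(i,-m)$ a
graded $\cO_X[x,y]$-module. By (N) its part in degrees $i\ge0$ is generated in
degree zero. Let $\cH_{mn}$ be the associated sheaf on $\PP^1_X=X\times_RX$, where
$x,y$ are the coordinates on the first factor. It is coherent and $R$-flat with
reduction $\Delta_*S^{n-m}V$. The canonical map from a graded module to the twisted
direct images of its sheaf gives \eqref{kernel}, and it is an isomorphism by (N).
\end{step}

Put $\cE_n=\cH_{n,n+1}$. By the presentation of $G_nM$ there is a unique map
\[
\mu:G_nM\otimes\cE_n\to G_{n+1}M
\]
such that, under \eqref{kernel}, $\mu\circ(\tilde\phi\otimes1)=G_{n+1}(\phi)$ for all
$\phi:O(i,-n)\to M$. It is natural in $M$. For $M\in\coh(Z)$ it is the usual
multiplication by $V$, since the latter satisfies the same identity.

\begin{step}
\emph{There is a lift $\cQ_n\subset\cE_n\otimes\cE_{n+1}$ of
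$\Lambda^2V\subset V\otimes V$ which acts as zero on every $G_nM$.}

For $M=O(i,-n)$, the map $\widetilde{\id}$ followed by two applications of $\mu$
gives maps
\[
\cO_X(i)\otimes\cE_n\otimes\cE_{n+1}\to G_{n+2}O(i,-n)=\cO_X(i)\otimes\cH_{n,n+2}
\]
which commute with $x,y$. Summing over $i$ and passing to associated sheaves on
$\PP^1_X$, we see that they are induced by a map
$\cE_n\otimes\cE_{n+1}\to\cH_{n,n+2}$. By naturality of $\mu$ for $M\to M_k$, this map
reduces to $V\otimes V\to S^2V$. So it is surjective, and its kernel $\cQ_n$ is a
lift of $\Lambda^2V$. By naturality again, $\cQ_n$ kills the image of every
$\tilde\phi$, and these images generate $G_nM$.
\end{step}

Let $\cA$ be the sheaf-$\ZZ$-algebra with generators $\cE_n$ and relations $\cQ_n$.
Its reduction is given by $(\cA_{mn})_k=S^{n-m}V$, with the usual product, and we
have a functor
\[
G:\cD\to\Gr(\cA),\qquad M\mapsto(G_nM)_n.
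\]

\begin{step}
\emph{There is an equivalence $\Gr(\cA)\cong\Gr(\bS(\cE_0))$ which identifies the
right bounded modules.}

Define invertible bimodules $\cR_n$, $n\in\ZZ$, by $\cR_0=\cR_1=\cO_X$ and
$\cR_{n+2}=\cR_n\otimes\cQ_n$. The functor
$(M_n)_n\mapsto(M_n\otimes\cR_n^{-1})_n$ identifies $\cA$-modules with modules over
the algebra with generators $\cE'_n=\cR_n\otimes\cE_n\otimes\cR_{n+1}^{-1}$ and
relations
\[
\cO_X=\cR_n\otimes\cQ_n\otimes\cR_{n+2}^{-1}\subset\cE'_n\otimes\cE'_{n+1}.
\]
The adjoint map $(\cE'_n)^*\to\cE'_{n+1}$ reduces to a twist of
$V^\vee\otimes\Lambda^2V\cong V$, so it is an isomorphism by (N). It carries the unit
to the displayed inclusion. Hence the new algebra is $\bS(\cE_0)$.
\end{step}

\begin{step}
\emph{The category $\Gr(\cA)$ is locally noetherian.}

Give $P=\cF\otimes e_m\cA$ the $\fm$-adic filtration, and give a submodule $N$ the
induced one. Then $\gr P$ is generated by $\cF_k$ over the commutative noetherian
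$\cO_{X_k}$-algebra $\gr R\otimes_kSV$. So its submodule $\gr N$ is finitely
generated, and $\gr N_{n+1}=(\gr N_n)V$ for $n\gg0$. For such $n$ we get
$N_{n+1}\subset N_n\cE_n+\fm^sP_{n+1}$ for every $s$. Krull's intersection theorem,
applied at the closed points of $X$, now yields (F).
\end{step}

\subsection{The equivalence}
Put $\Phi=\pi G:\cD\to\QGr(\cA)$. The map
\[
\cO_X(i)\otimes e_m\cA\to G\,O(i,-m)
\]
corresponding to $\widetilde{\id}$ reduces in degree $n\ge m$ to the identity of
$(S^{n-m}V)(i)$. By Step 2 and (N) it is an isomorphism in these degrees. Hence
\begin{equation}\label{generators}
\pi(\cO_X(i)\otimes e_m\cA)\cong\Phi\,O(i,-m).
\end{equation}

\begin{lemmas}\label{exact}
The functor $\Phi$ is exact and faithful, and it takes values in $\qgr(\cA)$.
\end{lemmas}
\begin{proof}
By Lemma~\ref{ample} a given short exact sequence stays exact under $G_n$ for
$n\gg0$. So $\Phi$ is exact. The same lemma, \eqref{generators} and Step 5 show that
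$\Phi M$ is noetherian. If $M\ne0$ then $M_k\ne0$ by (D1). The $SV$-module
$\bigoplus_{n\ge0}t_*(M_k(0,n))$ is then finitely generated and not right bounded.
So the quotient $\Phi(M_k)$ of $\Phi M$ is non-zero.
\end{proof}

\begin{lemmas}\label{sub}
Every subobject of $\Phi M$ is of the form $\Phi K$ with $K\subset M$.
\end{lemmas}
\begin{proof}
Write the subobject as $\pi N$ with $N\subset GM$. A subsheaf of the sheaf associated
to a graded $R[x,y]$-module comes from a graded submodule. So each $N_n$ is a sum of
images of maps $\tilde\phi$. Consequently $N$ is a sum of images of compositions
\[
\cO_X(i)\otimes e_n\cA\to G\,O(i,-n)\xrightarrow{G\phi}GM.
\]
By \eqref{generators}, $\pi N$ is the sum of the images of the corresponding maps
$\Phi\phi$. Finitely many of these suffice because $\Phi M$ is noetherian. As $\Phi$
is exact, we may take for $K$ the sum of these finitely many $\im\phi$.
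\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The graph of a morphism $f:\Phi M\to\Phi M'$ equals $\Phi K$ for some
$K\subset M\oplus M'$, by Lemma~\ref{sub}. The projection $K\to M$ becomes an
isomorphism under $\Phi$, so it is an isomorphism by Lemma~\ref{exact}. Thus $f$ is
the image of $M\cong K\to M'$, and $\Phi$ is full.

The objects \eqref{generators} generate $\QGr(\cA)$. So every noetherian object is a
quotient of some $\Phi M$, and by Lemma~\ref{sub} it has the form
$\Phi M/\Phi K=\Phi(M/K)$. Hence $\Phi:\cD\to\qgr(\cA)$ is an $R$-linear equivalence.
By Steps 4 and 5 the theorem holds with $\cE=\cE_0$, which is locally free of rank
two by \S\ref{seclift}.
\end{proof}

\end{document}
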